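# Minimum number variance of photons in states with a bounded number of squeezed coherent photons

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider states containing at most $r$ squeezed coherent photons, with arbitrary squeezing and displacement, and all their mixtures. These are the states of stellar rank at most $r$. We prove that the least number uncertainty at mean photon number $n$ is asymptotically $\pi/\Theta$, and that the largest probability of exactly $n$ photons is asymptotically $\Theta/2\pi$, where $\Theta$ solves an elementary equation in $r/n$. The results hold uniformly as $r$ and $n-r$ grow, and extend to any number of modes small compared with $r$. In particular, a single-mode number uncertainty below $3/4$ by a fixed margin requires stellar rank $n-O(1)$, and the constant $3/4$ is optimal.

## 1. Introduction

Alexanian [1] obtained the $p$-ordered characteristic function of photons in a thermal state of squeezed coherent photons and, from it, the mean number and number variance. Such states are Gaussian. At large mean number $n$ their variance cannot be reduced below about $3\cdot2^{-5/3}n^{2/3}$, the value for optimally squeezed coherent light [2]. The exact Gaussian limit on the first two moments is given in [3].

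To go lower one must excite the squeezed coherent photons in a non-Gaussian way. The number of them that a state needs is its stellar rank [4], which is equivalent to the hierarchy of genuine multiphoton non-Gaussianity [5]. The extreme photon statistics at a given rank have been found by numerical optimization over squeezing and displacement [6,7]. Chabaud et al. [6] computed the largest overlaps with low number states. The closest work is that of Provazník et al. [8], who tabulated the least mean square deviation of the photon number from $n$ for all ranks $r<n\le10$. We know of no formula for either threshold at large rank.

In the present paper, we determine both thresholds asymptotically, with exact constants, over the whole range $0<r/n<1$. The guiding picture is the overlap of phase-space regions of Schleich and Wheeler [9]. The cosine profile used below is familiar from optimal phase estimation [10], with number and phase interchanged. The main difficulty is to make the picture rigorous uniformly in the squeezing and displacement, which are unbounded.

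Sec. 2 states the results, and Sec. 3 introduces the phase representation. In Sec. 4, we find how much of a circle an ellipse of given area can cover. In Sec. 5, we show that the phase is confined to the covered part. The bounds follow in Sec. 6, and states attaining them are constructed in Sec. 7. Sec. 8 treats several modes, and Sec. 9 discusses the consequences.

## 2. Squeezed coherent photons and stellar rank

The annihilation operator of squeezed coherent photons is [1]

$$\hat B=\hat S(\zeta)\hat D(\alpha)\,\hat a\,\hat D(-\alpha)\hat S(-\zeta)=\cosh(s)\,\hat a+e^{i\vartheta}\sinh(s)\,\hat a^\dagger-\alpha, \tag{1}$$

with $\zeta=se^{i\vartheta}$ and $s\ge0$. Let $\hat N=\hat a^\dagger\hat a$ and $\hat K=\hat B^\dagger\hat B$, and let $\mathcal H_r$ be the span of the eigenvectors of $\hat K$ with eigenvalues $0,\dots,r$.

A state has stellar rank at most $r$ if it is a mixture of pure states, each lying in $\mathcal H_r$ for some $\alpha$ and $\zeta$ [4]. The thermal states of [1] are mixtures of squeezed coherent states and so have rank zero.

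Let $\Delta(n,r)$ be the infimum of the standard deviation $\Delta n$ of $\hat N$ over states of rank at most $r$ and mean number $n$. For integer $n$, let $P(n,r)$ be the supremum of $\langle n|\hat\rho|n\rangle$ over all states of rank at most $r$. The function

$$\kappa(\Theta)=\frac{4}{3\sqrt3}\,\sin\frac{\Theta}{2}\left(1-\cos\frac{\Theta}{2}\right) \tag{2}$$

increases from 0 to 1 on $[0,4\pi/3]$. For $0<r<n$, define $\Theta$ in this interval and $m$ by

$$\kappa(\Theta)=r/n,\qquad m=\min(r,\,n-r). \tag{3}$$

Our main result is that, as $m\to\infty$ and uniformly in $r/n$,

$$\boxed{\;\Delta(n,r)=\frac{\pi}{\Theta}\left[1+O(m^{-1/12})\right]\;} \tag{4}$$

and

$$\boxed{\;P(n,r)=\frac{\Theta}{2\pi}\left[1+O(m^{-1/12})\right].\;} \tag{5}$$

Throughout, $m$ is large and $\varepsilon=m^{-1/12}$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

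Since $\kappa'=\frac{2}{3\sqrt3}(1-\cos\frac\Theta2)(1+2\cos\frac\Theta2)$, one has

$$\kappa'\asymp\Theta^2(4\pi/3-\Theta),\qquad \kappa\asymp\Theta^3,\qquad 1-\kappa\asymp(4\pi/3-\Theta)^2. \tag{6}$$

In particular, $r\asymp n\Theta^3$. It also follows that

$$0\le\frac{d\ln\Theta}{d\ln[r/(n-r)]}=\frac{\kappa(1-\kappa)}{\Theta\kappa'}\le C. \tag{7}$$

Integrating $\kappa'(x)\ge cx^2(1-x/\Theta)$ over $(1-\varepsilon)\Theta\le x\le\Theta$ gives

$$\kappa(\Theta)-\kappa\big((1-\varepsilon)\Theta\big)\ge c\,\varepsilon^2\kappa(\Theta). \tag{8}$$

## 3. Phase representation

A phase rotation leaves the number statistics unchanged, so we take $\vartheta=0$. Represent $|j\rangle$ by $e_j(\varphi)=e^{ij\varphi}/\sqrt{2\pi}$ in the space $L^2$ of the circle. We include the indices $j<0$ by setting

$$\hat a e_j=\sqrt{j_+}\,e_{j-1},\qquad \hat a^\dagger e_j=\sqrt{(j+1)_+}\,e_{j+1},$$

where $j_+=\max(j,0)$. Eigenvectors of $\hat K$ will always mean the physical ones, which involve only $j\ge0$.

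Put $\hat L=\hat N-n=-i\partial_\varphi-n$ and $\|h\|_*=\|\hat Lh\|+\|h\|$. Test functions $h$ are assumed to have $\|h\|_*<\infty$. Replacing $\hat a$ by $\sqrt n\,e^{-i\varphi}$ in $\hat B$ and $\hat K$ gives the functions

$$b(\varphi)=\sqrt n\,(e^{s}\cos\varphi-ie^{-s}\sin\varphi)-\alpha,\qquad k(\varphi)=|b(\varphi)|^2. \tag{9}$$

Because $|\sqrt{j_+}-\sqrt n|\le|j-n|/\sqrt n$ for every integer $j$,

$$\|(\hat B-b)h\|,\ \ \|(\hat B^\dagger-b^*)h\|\ \le\ \frac{e^s}{\sqrt n}\|h\|_*. \tag{10}$$

If $\xi$ is a finite combination of eigenvectors of $\hat K$, then

$$\langle h,(\hat K-k)\xi\rangle=\langle(\hat B-b)h,\hat B\xi\rangle+\langle(\hat B^\dagger-b^*)(bh),\xi\rangle.$$

With the aid of (10),

$$|\langle h,(\hat K-k)\xi\rangle|\le\frac{e^s}{\sqrt n}\Big(\|\hat B\xi\|\,\|h\|_*+\|\xi\|\,\|bh\|_*\Big). \tag{11}$$

We need two facts about trigonometric polynomials. A nonzero one $T$ of degree at most two is $z^{-2}$ times a polynomial of degree at most four in $z=e^{i\varphi}$. Call the arguments of the nonzero roots its *root angles*. If $\varphi$ is at angular distance at least $d\in(0,\pi]$ from all of them, then $|z-\rho|\ge d/\pi$ for every root $\rho$. Hence

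$$|T'/T|\le 2+4\pi/d\le6\pi/d. \tag{12}$$

If $T=\cos\varphi-\text{const}$, then $T=(z-\rho_1)(z-\rho_2)/2z$ with $\rho_1\rho_2=1$. Since $|z-\rho_i|\ge2|\rho_i|^{1/2}\sin(d/2)$, in this case

$$|T|\ge 2d^2/\pi^2. \tag{13}$$

## 4. Ellipse and circle

The region $|\cosh(s)\,w+\sinh(s)\,w^*-\alpha|^2\le R$ of the complex $w$ plane is an ellipse of area $\pi R$. The set $A=\{\varphi:k(\varphi)\le R\}$ describes the part of the circle $|w|=\sqrt n$ that it covers. We claim that, for $0<R<n$, the measure of $A$ satisfies

$$|A|<4\pi/3\qquad\text{and}\qquad \kappa(|A|)\le R/n. \tag{14}$$

Since $R<n$, the set $A$ is not the whole circle. The function $k-R$ has at most four zeros counted with multiplicity, so $A$ consists of at most two closed arcs, possibly reduced to points.

Suppose $|A|\ge2\delta$ with $0<\delta\le2\pi/3$. Choose the origin of angles so that the longer arc is $[0,l]$, with $l\ge\delta$. Write the other arc as $[p,q]\subset[l,2\pi)$, taking $p=q=l$ if it is absent. From $l+q-p\ge2\delta$ we get $q\ge2\delta$ and $p\le l+2\pi-2\delta$. Thus $[p,q]$ meets

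$$[2\delta,\;l+2\pi-2\delta]=\bigcup_{0\le x\le l-\delta}[x+2\delta,\;x+2\pi-\delta].$$

Therefore $A$ contains points $x$, $x+\delta$ and a third point that divide the circle into gaps $\delta$, $\delta_2\ge\delta$ and $\delta_3\ge\delta$. The corresponding triangle has area

$$2n\sin\frac\delta2\sin\frac{\delta_2}2\sin\frac{\delta_3}2\ \ge\ n\sin\delta\,(1-\cos\delta),$$

since the product is smallest when $\delta_2$ or $\delta_3$ equals $\delta$. A triangle inside an ellipse of area $\pi R$ has area at most $3\sqrt3R/4$, as one sees by mapping the ellipse to a disc. Hence $n\kappa(2\delta)\le R$. This excludes $2\delta=4\pi/3$, and the choice $2\delta=|A|$ proves (14).

The bound is attained by the Steiner circumellipse of the points $\varphi=0,\pm\delta$, for which

$$e^{2s}=\sqrt3\cot\frac\delta2,\qquad \alpha=e^s\sqrt n\;\frac{1+2\cos\delta}{3}. \tag{15}$$

Indeed, substitution in (9) gives $k(0)=k(\pm\delta)=n\kappa(2\delta)$. Since $s\ge0$, $k$ is a convex quadratic function of $\cos\varphi$, and so

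$$k(\varphi)\le n\kappa(2\delta)\qquad\text{for }|\varphi|\le\delta. \tag{16}$$

## 5. Localization of the phase

Let $s$ and $\alpha$ be arbitrary. Put

$$\omega=\varepsilon m,\qquad u=k-r,\qquad y=\cos\varphi-\frac{e^{-s}\,\mathrm{Re}\,\alpha}{\sqrt n}.$$

Let $E$ be the set $\{u\le\omega\}$ together with the root angles of $u$, $b$ and $y$. It has at most ten components, and (14) and (7) give

$$|E|\le(1+C\varepsilon)\Theta. \tag{17}$$

Let $d(\varphi)$ be the angular distance from $\varphi$ to $E$. For a test function $\chi$ vanishing wherever $d<\varepsilon\Theta$, put $\|\chi\|_d=\|\hat L\chi\|+\|\chi/d\|$. Note that $\|\chi\|\le\pi\|\chi\|_d$.

We show that every normalized $\psi\in\mathcal H_r$ satisfies

$$|\langle\chi,\psi\rangle|\le C\varepsilon^4\,\Theta\,\|\chi\|_d. \tag{18}$$

*Moderate squeezing, $e^s\sqrt\Theta\le\sqrt m$.* For $t\ge0$, let $h_t=e^{-tu}\chi$ and $\xi_t=e^{-t(r-\hat K)}\psi$. Then $\|\xi_t\|\le1$ and $\|\hat B\xi_t\|\le\sqrt r$. The derivative of $\langle h_t,\xi_t\rangle$ is $\langle h_t,(\hat K-k)\xi_t\rangle$. Also $h_t\to0$, because $u\ge\omega$ on the support of $\chi$. Thus

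$$|\langle\chi,\psi\rangle|\le\int_0^\infty|\langle h_t,(\hat K-k)\xi_t\rangle|\,dt. \tag{19}$$

Applying (12) to $u$ and $b$, and using $tu\,e^{-tu}\le e^{-tu/2}$, one obtains the pointwise bounds

$$|\hat Lh_t|+|h_t|\le Ce^{-tu/2}\big(|\hat L\chi|+|\chi|/d\big),$$

$$|\hat L(bh_t)|+|bh_t|\le C|b|\,e^{-tu/2}\big(|\hat L\chi|+|\chi|/d\big).$$

On the support of $\chi$ we have $|b|^2=r+u\le2ru/\omega$ and $\sqrt u\,e^{-tu/4}\le Ct^{-1/2}$. Therefore

$$\|h_t\|_*\le Ce^{-\omega t/2}\|\chi\|_d,\qquad \|bh_t\|_*\le C\sqrt{\frac{r}{\omega t}}\;e^{-\omega t/4}\|\chi\|_d.$$

Equations (11) and (19) now give

$$|\langle\chi,\psi\rangle|\le C\,\frac{e^s}{\omega}\sqrt{\frac rn}\;\|\chi\|_d\le C\,\frac{e^s\Theta^{3/2}}{\varepsilon m}\|\chi\|_d\le C\varepsilon^5\Theta\|\chi\|_d.$$

*Strong squeezing, $e^s\sqrt\Theta>\sqrt m$.* Put $h=\chi/y$. By (12) and (13),

$$\|h\|\le C(\varepsilon\Theta)^{-1}\|\chi\|_d,\qquad\|h\|_*\le C(\varepsilon\Theta)^{-2}\|\chi\|_d.$$

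Now $b+b^*=2\sqrt n\,e^sy$ and $\|(\hat B+\hat B^\dagger)\psi\|\le2\sqrt{r+1}$. Replacing $b+b^*$ by $\hat B+\hat B^\dagger$ with the aid of (10), we find

$$|\langle\chi,\psi\rangle|\le e^{-s}\sqrt{\frac{r+1}{n}}\,\|h\|+\frac{\|h\|_*}{n}\le\frac{C\Theta}{\varepsilon^2}\left(\frac1{e^s\sqrt\Theta}+\frac1r\right)\|\chi\|_d.$$

The bracket is at most $2m^{-1/2}=2\varepsilon^6$. This completes the proof of (18).

## 6. Number variance and number-state probability

Let $g(\varphi)$ equal 0 for $d\le\varepsilon\Theta$, equal 1 for $d\ge2\varepsilon\Theta$, and be linear in $d$ in between. By (17), the set $E'=\{d<2\varepsilon\Theta\}$ has measure at most $(1+C\varepsilon)\Theta$.

Consider a normalized $\psi\in\mathcal H_r$. We show that

$$\|\hat L\psi\|\ge(1-C\varepsilon)\,\pi/\Theta. \tag{20}$$

We may assume $\|\hat L\psi\|\le\pi/\Theta$. Then $\|g\psi\|_d\le C/(\varepsilon\Theta)$, and (18) with $\chi=g\psi$ yields

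$$\int_{\varphi\notin E'}|\psi|^2d\varphi\le\langle g\psi,\psi\rangle\le C\varepsilon^3. \tag{21}$$

Put $v=(|\psi|-\varepsilon/\sqrt\Theta)_+$. By (21) and Chebyshev's inequality, the open set $\{v>0\}$ has measure at most $|E'|+C\varepsilon\Theta\le(1+C\varepsilon)\Theta<2\pi$. Moreover,

$$\|v\|\ge(1-C\varepsilon^3)^{1/2}-\varepsilon\,(|E'|/\Theta)^{1/2}\ge1-C\varepsilon.$$

Wirtinger's inequality states that $\|v'\|\ge(\pi/l)\|v\|$ on an interval of length $l$ at whose ends $v$ vanishes. Apply it to each component of $\{v>0\}$. Since $|v'|\le|\hat L\psi|$ almost everywhere, (20) follows.

For a mixed state of mean number $n$, the variance is the average of $\|\hat L\psi\|^2$ over its pure components. Equation (20) holds for each component, whatever its own mean. This proves the lower bound in (4).

Next let $n$ be an integer, so that $\hat Le_n=0$. Since $E$ has at most ten components, both $\int|g'|^2d\varphi$ and $\int g^2d^{-2}d\varphi$ are at most $C/(\varepsilon\Theta)$. Thus $\|ge_n\|_d\le C(\varepsilon\Theta)^{-1/2}$, and (18) gives

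$$|\langle ge_n,\psi\rangle|\le C\varepsilon^{7/2}\sqrt\Theta\,\|\psi\|\qquad(\psi\in\mathcal H_r). \tag{22}$$

On the other hand,

$$\|(1-g)e_n\|^2\le|E'|/2\pi\le(1+C\varepsilon)\,\Theta/2\pi. \tag{23}$$

Together these give $|\langle e_n,\psi\rangle|^2\le(1+C\varepsilon)\Theta/2\pi$ for normalized $\psi$. Averaging over pure components proves the upper bound in (5).

## 7. Optimal states

Let $\Theta_0=(1-\varepsilon)\Theta$, let $I$ be the arc $|\varphi|\le\Theta_0/2$, and choose $s$ and $\alpha$ by (15) with $\delta=\Theta_0/2$. Then $e^{2s}\asymp1/\Theta$ and $|\alpha|\le e^s\sqrt n$. By (8), (9) and (16), there is an $\eta\asymp\varepsilon^2r$ such that, on $I$,

$$k\le r-3\eta,\qquad|b'|\le C\sqrt r/\Theta,\qquad|k'|\le Cr/\Theta. \tag{24}$$

Put $r_1=r-2\eta$, and let $1-\hat Q$ project onto the eigenvectors of $\hat K$ with eigenvalues below $r_1$. We first show that a test function $f$ supported in $I$ satisfies

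$$\|\hat Qf\|\le C\varepsilon^8\,\Theta\,\sigma,\qquad \sigma=\|\hat Lf\|+\|f\|/\Theta. \tag{25}$$

The part of $f$ with negative indices has norm at most $\|\hat Lf\|/n\le C\Theta\sigma/r$, which is within this bound.

For the remaining part, let $\xi$ be a normalized finite combination of eigenvectors with eigenvalues at least $r_1$. Put $h_t=e^{-t(r_1-k)}f$ and $\xi_t=e^{-t(\hat K-r_1)}\xi$. Then $\|\xi_t\|\le1$ and $\|\hat B\xi_t\|\le\sqrt r+t^{-1/2}$, while (24) gives

$$\|h_t\|_*+r^{-1/2}\|bh_t\|_*\le C(1+rt)\,e^{-\eta t}\sigma.$$

The derivative of $\langle h_t,\xi_t\rangle$ is now $-\langle h_t,(\hat K-k)\xi_t\rangle$. Integrating and using (11),

$$|\langle f,\xi\rangle|\le C\frac{e^s\sigma}{\sqrt n}\int_0^\infty(\sqrt r+t^{-1/2})(1+rt)\,e^{-\eta t}dt\le C\,\Theta\sigma\,\frac{r}{\eta^2}.$$

Since $r/\eta^2\le C/(\varepsilon^4r)\le C\varepsilon^8$, (25) follows.

*Number variance.* Take $f=0$ outside $I$ and

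$$f(\varphi)=\sqrt{2/\Theta_0}\;e^{in\varphi}\cos(\pi\varphi/\Theta_0)\qquad(\varphi\in I). \tag{26}$$

Then $\|f\|=1$, $\|\hat Lf\|=\pi/\Theta_0$ and $\langle f,\hat Lf\rangle=0$, so that $\|\hat Qf\|\le C\varepsilon^8$.

Let $G(\lambda)$ equal 1 for $\lambda\le r-\eta$, equal 0 for $\lambda\ge r$, and be linear in between. Let $\hat G$ act as $G(\hat K)$ on physical states and as zero on negative indices. The vector $\psi=\hat Gf$ lies in $\mathcal H_r$, and $\|\psi-f\|\le\|\hat Qf\|$.

Inverting (1) with real $\alpha$, one obtains

$$\hat N=\cosh(2s)\hat K+\sinh^2(s)+e^{-2s}\alpha^2+e^{-2s}\alpha(\hat B+\hat B^\dagger)-\tfrac12\sinh(2s)(\hat B^2+\hat B^{\dagger2}). \tag{27}$$

Thus $\hat N$ connects only levels of $\hat K$ that differ by at most two. Up to level $r+2$, its off-diagonal elements are at most $Cr/\Theta$ in size.

The commutator $[\hat L,\hat G]$ has elements $N_{jl}\,[G(l)-G(j)]$. These vanish unless $r-\eta-2\le j,l\le r+2$, and they are at most $Cr/(\Theta\eta)$ in size. Since $\eta\ge2$ for large $m$, only levels above $r_1$ contribute, and

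$$\|\hat L\psi\|\le\|\hat G\hat Lf\|+\frac{Cr}{\Theta\eta}\|\hat Qf\|\le\frac{\pi}{\Theta_0}+\frac{C\varepsilon^6}{\Theta}. \tag{28}$$

Furthermore,

$$|\langle\psi,\hat L\psi\rangle|\le\|\psi-f\|\,\big(\|\hat L\psi\|+\|\hat Lf\|\big)\le C\varepsilon^8/\Theta. \tag{29}$$

It remains to make the mean exactly $n$. Repeat the construction with $n$ replaced by $n\pm\varepsilon/\Theta$ and the same $r$. Since $\Theta(n-r)\ge cm$, this changes $m$ and, by (7), $\Theta$ only by factors $1+O(\varepsilon)$.

By (29), the two normalized states so obtained have means on opposite sides of $n$. By (28), each has $\langle(\hat N-n)^2\rangle\le(1+C\varepsilon)\pi^2/\Theta^2$. A suitable mixture of the two has mean $n$ and obeys the same bound. This completes the proof of (4).

*Number-state probability.* Take $f$ to be $e_n$ times the trapezoid that vanishes outside $I$ and rises linearly to 1 over a distance $\varepsilon\Theta$ from each end of $I$. Then

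$$\|f\|^2\le\frac\Theta{2\pi},\qquad\langle e_n,f\rangle=(1-2\varepsilon)\frac\Theta{2\pi},\qquad\sigma\le C(\varepsilon\Theta)^{-1/2}.$$

Let $\psi$ be the projection of $f$ onto $\mathcal H_r$. Then $\|\psi\|\le\|f\|$, and (25) gives $\|\psi-f\|\le C\varepsilon^{15/2}\sqrt\Theta$. Since $I\subset E$, we have $gf=0$, and so

$$\langle e_n,\psi\rangle=\langle e_n,f\rangle+\langle(1-g)e_n,\psi-f\rangle+\langle ge_n,\psi\rangle. \tag{30}$$

By (23) and (22), the last two terms are at most $C\varepsilon^{7/2}\Theta$ in size. Hence $|\langle e_n,\psi\rangle|^2/\|\psi\|^2\ge(1-C\varepsilon)\Theta/2\pi$, which completes the proof of (5).

## 8. Several modes

A pure state of $M$ modes has stellar rank at most $r$ when its Bargmann function $F(\mathbf z)$ is a polynomial of degree at most $r$ times the exponential of a polynomial of degree at most two [11]. For $M=1$ this agrees with the definition in Sec. 2 [4]. Let $\Delta_M$ and $P_M$ be defined as before, using the total photon number.

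Write $F=\sum_jF_j$ with $F_j$ homogeneous of degree $j$. Integration in polar coordinates gives the probability of $j$ photons as

$$\int|F_j(\mathbf z)|^2e^{-|\mathbf z|^2}\frac{d^{2M}z}{\pi^M}=\frac{(j+M-1)!}{(M-1)!}\int|F_j(\mathbf u)|^2\,d\mu(\mathbf u), \tag{31}$$

where $\mu$ is the uniform probability measure on the unit sphere of $\mathbb C^M$. For each unit vector $\mathbf u$, consider the single-mode Bargmann function

$$F_{\mathbf u}(t)=\frac{t^{M-1}F(t\mathbf u)}{\sqrt{(M-1)!}}. \tag{32}$$

Its weight on $|j+M-1\rangle$ is $|F_j(\mathbf u)|^2(j+M-1)!/(M-1)!$. By (31), it has finite norm for almost every $\mathbf u$, and by its form it has rank at most $r+M-1$. Therefore $\int|F_{\mathbf u}\rangle\langle F_{\mathbf u}|\,d\mu$ is a single-mode state of rank at most $r+M-1$. Its number distribution is the original one shifted by $M-1$.

The construction extends to mixtures. Conversely, one may always leave $M-1$ modes in the vacuum. We obtain

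$$\Delta(n+M-1,\,r+M-1)\le\Delta_M(n,r)\le\Delta(n,r), \tag{33}$$

$$P(n,r)\le P_M(n,r)\le P(n+M-1,\,r+M-1). \tag{34}$$

The shift does not decrease $m$, and it changes $\ln[r/(n-r)]$ by at most $(M-1)/r$. By (7), for $M\le r$ the results (4) and (5) hold for $\Delta_M$ and $P_M$ with relative error $O\big(m^{-1/12}+(M-1)/r\big)$.

## 9. Summary and discussion

We have found the least number variance and the largest number-state probability allowed by $r$ squeezed coherent photons. Both are fixed by $\Theta$, the largest total angle that an ellipse of area $\pi r$ can cover on a circle of area $\pi n$.

For $1\ll r\ll n$, one has $\kappa(\Theta)\sim\Theta^3/(12\sqrt3)$, and so

$$\Delta^2(n,r)\sim\frac{\pi^2}{432^{1/3}}\left(\frac nr\right)^{2/3}\approx1.306\left(\frac nr\right)^{2/3},\qquad P(n,r)\sim\frac1{2\pi}\left(\frac{12\sqrt3\,r}{n}\right)^{1/3}. \tag{35}$$

Each photon addition or subtraction raises the rank by at most one [6]. In this range, preparing light of mean $n$ and uncertainty $\Delta n$ from the states of [1] by Gaussian unitaries, additions and subtractions therefore requires asymptotically at least $\pi^3n/(12\sqrt3\,\Delta n^3)$ additions or subtractions.

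At the other end, $r/n\to1$ with $n-r\to\infty$, the angle tends to $4\pi/3$, so that $\Delta\to3/4$ and $P\to2/3$. Yet the number state $|n\rangle$, which has rank $n$, gives $\Delta n=0$ and probability one. The remaining improvement thus depends entirely on the last few squeezed coherent photons.

Precisely, apply (4) and (5) with $n-r$ a large constant and use $\Theta<4\pi/3$. For every $\tau>0$ there is then a constant $C_\tau$ with the following property. A single-mode state has stellar rank at least $n-C_\tau$ if either

- its mean is $n$ and $\Delta n\le3/4-\tau$, or
- $\langle n|\hat\rho|n\rangle\ge2/3+\tau$.

By the same equations, the statement fails if $3/4$ is raised or $2/3$ is lowered.

The results are asymptotic. We have not evaluated the constants in the error terms or optimized the exponent $1/12$, so at small $n$ the numerical thresholds of [6,8] remain the ones to use. The exact limits for bounded $r$ or bounded $n-r$, and for $M$ comparable to or larger than $r$, are not determined here.
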